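\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A short proof of the finite time Poisson limit for stochastic reaction systems with absolute concentration robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Species with absolute concentration robustness often have nearly Poisson counts when the other species of the network are abundant. Anderson, Cappelletti and Kurtz explained this by a limit theorem for multiscale networks whose fast part is complex balanced. Their proof uses random occupation measures, tightness in path space and martingale problems, with a separate argument for the distributions at fixed times. Here we obtain all the conclusions of the theorem from a single estimate, which follows from the convergence theorem for countable Markov chains. We also show by an example that the original statement lacks a uniform integrability hypothesis. The hypothesis we supply is necessary as well as sufficient, so the proof covers every case in which the original statement is true. It holds whenever the rescaled rates are uniformly of smaller order than the function in the original moment assumption.
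\end{abstract}

\section{Introduction}

In some biochemical networks a species has the same concentration at every positive equilibrium, whatever the total amount of material. Shinar and Feinberg \cite{SF} gave a structural criterion for this property, which is called \emph{absolute concentration robustness} (ACR). Anderson, Enciso and Johnston \cite{AEJ} then showed that conservative stochastic models of such networks eventually suffer an extinction. They conjectured that, until this happens, the count of an ACR species is nearly Poisson.

Anderson, Cappelletti and Kurtz \cite{ACK} addressed the conjecture on compact time intervals. In their setting the \emph{continuous} species have counts of order $N$, while the \emph{discrete} species have counts of order one and form a fast complex balanced system. Their main theorem \cite[Theorem 3.1]{ACK} has three conclusions.\footnote{All references to \cite{ACK} are to its arXiv version.} The concentrations of the continuous species follow an averaged differential equation. The time averages of the discrete species are those of a product-form Poisson law. Their distributions at fixed times converge to the same law.

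The proof in \cite{ACK} follows the occupation measure method of \cite{Kurtz,KK}, which remains in use for reaction networks \cite{LR}. It establishes relative compactness of a sequence of random measures and tightness of a sequence of paths, and identifies the limit points through two martingale problems. A further compactness argument handles fixed times. Other averaging results ask more of the fast process, such as a finite state space \cite{FGR,CDMR}, bounds on coupling times \cite{LN}, or quantitative ergodicity \cite{MS}. Enciso and Kim \cite{EK} compare the discrete species with the chain obtained by freezing the concentrations, with an explicit error bound, but only on the fast time scale.

In this paper we give a direct proof. The key observation is that, for large $a$, the conditional law of the discrete species at time $s+a/N$, given the past up to time $s$, is nearly the Poisson law determined by the concentrations at time $s$. A variance bound turns this into convergence of time averages, and Gronwall's inequality then gives the differential equation. Taking expectations in the same estimate gives the limit at fixed times. We use no weak convergence of processes or of random measures, no martingale problem, no Poisson equation and no rate of mixing.

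The ingredients have a long history. Freezing the slow variable for a short time is Khasminskii's idea \cite{Khas}, and our comparison with the frozen chain is a qualitative form of the one in \cite{EK}. Conditioning on a slightly earlier time is familiar from Kushner's direct averaging \cite{Kushner} and from laws of large numbers for mixingales \cite{Andrews}. The use of Doob's and Gronwall's inequalities is standard for fluid limits \cite{DN}. Our contribution is to combine them so that one estimate yields the whole theorem.

One correction is unavoidable, because the theorem as stated in \cite{ACK} is false. Its moment assumption allows rare, large values of the discrete species to move the concentrations by a macroscopic amount. Our Assumption \ref{a:tail} excludes this, and we prove that it is \emph{equivalent} to the conclusion of the theorem under the other assumptions. No valid case of the original statement is therefore lost. A simple growth condition implies the new assumption and is met in the applications to ACR systems made in \cite{ACK}.

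Two examples illustrate the method and the correction.

\begin{example}\label{ex:simple}
Consider the mass action system
\[
A+B\xrightarrow{\kappa_1}2B,\qquad B\xrightarrow{\kappa_2}A
\]
of \cite{SF,AEJ,ACK}, with $N$ molecules, almost all of type $B$. During a time $a/N$ the concentration $w$ of $B$ hardly changes. The count of $A$ meanwhile behaves like a chain with birth rate $\kappa_2w$ and individual death rate $\kappa_1w$, run for a time $a$. For large $a$ this chain has nearly forgotten its initial state, and its law is nearly Poisson with mean the ACR value $\kappa_2/\kappa_1$. Our proof makes this precise by letting first $N$ and then $a$ tend to infinity. We return to this system in Example \ref{ex:simple2}. \hfill$\square$
\end{example}

\begin{example}\label{ex:trap}
Consider the network
\begin{equation}\label{eq:trap}
B\to A+B,\qquad A+B\to B,\qquad A+B\to A+B+C,
\end{equation}
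with unit rate constants and $N$ molecules of $B$. The count of $A$ is nearly Poisson with mean $1$, so the concentration of $C$ grows at speed $1$. Now slow down the first two reactions when the count of $A$ equals a large number $k$, so that a fraction of about $1/k$ of the time is spent there. If $k\to\infty$ with $N$, the change is invisible in the limiting rate functions, yet $C$ can grow at speed $2$. The details are in Example \ref{ex:trap2}. \hfill$\square$
\end{example}

\section{Background and Notation}

Let $\NN=\{0,1,2,\dots\}$. For vectors, $\|v\|$ is the Euclidean norm, $v^y=\prod_iv_i^{y_i}$ and $v!=\prod_iv_i!$. Inequalities and the integer part $[v]$ are taken componentwise. For $q>0$, the product-form Poisson law $\Pois(q)$ gives mass $e^{-\sum_iq_i}q^v/v!$ to $v\in\NN^d$, and mass zero to all other integer vectors.

A \emph{stochastic reaction system} on $\NN^d$ is a finite list of reactions $y_r\to y_r'$ between \emph{complexes} $y_r,y_r'\in\NN^d$, with rate functions $\lambda_r(v)\ge0$ that vanish unless $v\ge y_r$. It defines a Markov chain that jumps from $v$ to $v+y_r'-y_r$ at rate $\lambda_r(v)$. We allow repeated reactions and reactions with $y_r=y_r'$, since both arise when species are deleted from a network. A chain that explodes is sent to a cemetery state, where all functions vanish. The system is \emph{irreducible} if all states of $\NN^d$ communicate.

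The kinetics is \emph{mass action} if $\lambda_r(v)=\kappa_r\frac{v!}{(v-y_r)!}\ind{v\ge y_r}$ with constants $\kappa_r>0$. A mass action system is \emph{complex balanced} if there is $q>0$ such that
\begin{equation}\label{eq:cb}
\sum_{r:\,y_r=y}\kappa_rq^{y_r}=\sum_{r:\,y_r'=y}\kappa_rq^{y_r}\qquad\text{for every complex }y.
\end{equation}

We need two known results. The first is the convergence theorem for Markov chains.

\begin{theorem}\label{thm:markov}
Let $Q$ be an irreducible rate matrix on a countable set. Let $\mu$ be a probability vector with $\mu Q=0$ and $\sum_v\mu(v)|Q(v,v)|<\infty$. Then the chain does not explode, $\mu$ is stationary, and from every initial state the law at time $a$ converges to $\mu$ in $\ell^1$ as $a\to\infty$.
\end{theorem}

Indeed, $\mu(v)|Q(v,v)|$ is a finite invariant measure for the jump chain. The jump chain is thus recurrent, which excludes explosion. The rest is in \cite[Sections 3.5 and 3.6]{Norris}, together with Scheff\'e's lemma: subprobability vectors that converge pointwise to a probability vector converge in $\ell^1$.

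Part (i) of the second result is due to \cite{ACraK,ACKK}, and the description of $q$ behind part (ii) can be found in \cite{CDSS}. We include the short proofs.

\begin{theorem}\label{thm:cb}
Consider an irreducible mass action system, and let $q>0$ satisfy \eqref{eq:cb}.
\begin{enumerate}
\item[(i)] The law $\mu=\Pois(q)$ satisfies the hypotheses of Theorem \ref{thm:markov}, and $\sum_v\mu(v)\lambda_r(v)=\kappa_rq^{y_r}$.
\item[(ii)] We have $q=\Phi(\kappa)$, where $\Phi$ is a smooth map on the positive orthant that depends only on the list of reactions. In particular, $q$ is unique.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\mu(v)\lambda_r(v)=\kappa_rq^{y_r}\mu(v-y_r)$, and summing over $v$ gives the mean of $\lambda_r$. By the same identity, the flux out of $v$ is $\sum_r\kappa_rq^{y_r}\mu(v-y_r)$ and the flux into $v$ is $\sum_r\kappa_rq^{y_r}\mu(v-y_r')$. These agree by \eqref{eq:cb}, which proves (i).

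Consider next the finite chain on the complexes that jumps from $y_r$ to $y_r'$ at rate $\kappa_r$. By \eqref{eq:cb}, $y\mapsto q^y$ is a positive invariant measure, so every communicating class is closed. Hence $q^{y_r'-y_r}$ is the ratio of the stationary probabilities of $y_r'$ and $y_r$ in their common class. By Cramer's rule this ratio is a smooth function of $\kappa>0$. By irreducibility some sequence of reactions leads from $0$ to the $i$th unit vector, and $q_i$ is the product of the corresponding ratios.
\end{proof}

\section{The multiscale model, assumptions and main result}

We work in the setting of \cite[Section 3]{ACK}. A fixed network has $d$ discrete and $c$ continuous species. From now on, $y_r\to y_r'$ denotes the discrete part of its $r$th reaction, and $\zeta_r\in\mathbb{Z}^c$ denotes the net change of the continuous species. The reaction is \emph{fast}, and we put $\beta_r=1$, if its source complex contains a continuous species. Otherwise we put $\beta_r=0$.

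For each $N$ the network has rate functions $\lambda_r^N$. Let $V^N$ be the vector of counts of the discrete species, let $W^N$ be $N^{-1}$ times the vector of counts of the continuous species, and let $Z^N=(V^N,W^N)$. We suppose that $Z^N(0)\to(v_0,w_0)>0$ and that
\[
N^{-\beta_r}\lambda_r^N(v,[Nw])\longrightarrow\lambda_r(v,w)
\]
uniformly on compact subsets of $\NN^d\times\RR^c_{\ge0}$, with $\lambda_r$ locally Lipschitz. Put $\ell_r^N(v,w)=N^{-1}\lambda^N_r(v,[Nw])$ and $\ell_r=\beta_r\lambda_r$. Then $Z^N$ jumps by $(y_r'-y_r,\zeta_r/N)$ at rate $N\ell_r^N(Z^N)$, and
\begin{equation}\label{eq:rates}
\ell_r^N\longrightarrow\ell_r\quad\text{uniformly on compact sets.}
\end{equation}
We fix a time $T>0$.

\subsection{Assumptions}

The first four assumptions come from \cite{ACK} and keep their numbers. Two concern the structure of the network, and two keep the species at their initial orders of magnitude.

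\begin{assumption}\label{a:fast}
Each discrete species is changed by some fast reaction.
\end{assumption}

\begin{assumption}\label{a:cb}
Each fast reaction has a limiting rate of the form
\[
\lambda_r(v,w)=\kappa_r(w)\frac{v!}{(v-y_r)!}\ind{v\ge y_r},
\]
where $\kappa_r(w)>0$ for $w>0$. For every $w>0$, the mass action system on $\NN^d$ formed by the fast reactions $y_r\to y_r'$, with constants $\kappa_r(w)$, is irreducible and complex balanced.
\end{assumption}

We call the chain $U^w$ of this system the \emph{frozen chain}. Let $q^w$ be its solution of \eqref{eq:cb}, let $\mu_w=\Pois(q^w)$, and let $J^w$ have law $\mu_w$. For a function $f(v,w)$, which may depend on $v$ alone, write
\[
\overline f(w)=E[f(J^w,w)].
\]
By Theorem \ref{thm:cb}(i), the drift of the concentrations and its average are
\[
b(v,w)=\sum_r\zeta_r\ell_r(v,w),\qquad \overline b(w)=\sum_{r\text{ fast}}\zeta_r\kappa_r(w)(q^w)^{y_r}.
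\]
The functions $\kappa_r(w)=\lambda_r(y_r,w)/y_r!$ are locally Lipschitz. By Theorem \ref{thm:cb}(ii), so are $q^w$ and $\overline b(w)$ on $\{w>0\}$. In particular $w\mapsto\mu_w$ is continuous in $\ell^1$, and $\overline f$ is continuous whenever $f$ is bounded and continuous.

\begin{assumption}\label{a:ode}
The equation $z'=\overline b(z)$, $z(0)=w_0$, has a solution with $z(t)>0$ on $[0,T]$.
\end{assumption}

In Example \ref{ex:simple} we have $q^w=\kappa_2/\kappa_1$ and $\overline b=0$, so $z$ is constant.

\begin{assumption}\label{a:moment}
There is $\psi\colon\NN^d\to[1,\infty)$ with $\psi(v)\to\infty$ as $\|v\|\to\infty$ and
\[
C_\psi=\sup_N\sup_{t\le T}E[\psi(V^N(t))]<\infty.
\]
\end{assumption}

As in \cite{ACK}, it is understood here that $Z^N$ does not explode by time $T$. Assumption 4 of \cite{ACK} has a further part, namely that $\lambda_r(v,w)=O(\psi(v))$ locally uniformly in $w$. We do not use it, and Example \ref{ex:trap2} shows that it does not control the effect of large values of $V^N$.

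To say what does, fix $\rho>0$ so small that the compact set
\[
K=\{w:\|w-z(t)\|\le\rho\text{ for some }t\in[0,T]\}
\]
lies in the open positive orthant. Let $\tau^N=T\wedge\inf\{t:W^N(t)\notin K\}$, and write $\|x\|_*=\sup_{t\le\tau^N}\|x(t)\|$ for a process $x$. The displacement of the concentrations due to reactions that fire from states with $\|v\|>R$ is
\[
D_R^N(t)=\sum_{0<s\le t}\ind{\|V^N(s-)\|>R}\big(W^N(s)-W^N(s-)\big).
\]

\begin{assumption}\label{a:tail}
For every $\eps>0$, $\displaystyle\lim_{R\to\infty}\limsup_{N\to\infty}P\big(\|D_R^N\|_*>\eps\big)=0$.
\end{assumption}

In practice one checks the growth condition
\begin{equation}\label{eq:growth}
\lim_{R\to\infty}\limsup_{N\to\infty}\ \sup_{\|v\|>R,\ w\in K}\frac{\ell_r^N(v,w)}{\psi(v)}=0\qquad\text{for every $r$ with }\zeta_r\ne0.
\end{equation}
Together with Assumption \ref{a:moment} it implies Assumption \ref{a:tail}, because
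\[
E\|D_R^N\|_*\le\sum_r\|\zeta_r\|\,E\int_0^{\tau^N}\ind{\|V^N(s)\|>R}\,\ell_r^N(Z^N(s))\,ds
\le TC_\psi\sum_{r:\,\zeta_r\ne0}\|\zeta_r\|\sup_{\|v\|>R,\ w\in K}\frac{\ell_r^N(v,w)}{\psi(v)}.
\]

We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{a:fast} to \ref{a:moment} hold. If Assumption \ref{a:tail} holds, and in particular if \eqref{eq:growth} holds, then
\begin{equation}\label{eq:A}
\sup_{t\le T}\|W^N(t)-z(t)\|\xrightarrow[N\to\infty]{}0\quad\text{in probability.}
\end{equation}
Furthermore, for every $g\colon\NN^d\to\RR$ with $g(v)/\psi(v)\to0$ as $\|v\|\to\infty$, and every $\delta\in(0,T)$,
\begin{gather}
\sup_{t\le T}\left|\int_0^t\Big(g(V^N(s))-E[g(J^{z(s)})]\Big)ds\right|\xrightarrow[N\to\infty]{}0\quad\text{in probability,}\label{eq:B}\\
\sup_{\delta\le t\le T}\Big|E[g(V^N(t))]-E[g(J^{z(t)})]\Big|\xrightarrow[N\to\infty]{}0.\label{eq:C}
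\end{gather}
Conversely, \eqref{eq:A} implies Assumption \ref{a:tail}.
\end{theorem}

\begin{remark}
Statements \eqref{eq:A} to \eqref{eq:C} are the conclusions of \cite[Theorem 3.1]{ACK}. By the converse, Assumption \ref{a:tail} does not depend on $\rho$, and it follows from any other hypothesis that repairs the original statement. If the $\lambda_r^N$ are mass action rates, then $\ell_r^N$ is at most a constant multiple of $\lambda_r$ on $\NN^d\times K$. In that case \eqref{eq:growth} holds for the function $\psi$ proposed in \cite[Remark 3.3]{ACK}, which grows faster than every $\lambda_r$.
\end{remark}

\begin{proof}
We drop the superscript $N$ from $Z,V,W,\tau$ and $D_R$. Let $(\F_s)$ be the filtration of $Z$ and $(P^N_h)$ its transition semigroup, so that $E[f(Z(s+h))\mid\F_s]=P^N_hf(Z(s))$. In Steps 1 and 2, $f$ is a continuous function on $\NN^d\times\RR^c_{\ge0}$ with $|f|\le1$.

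\medskip\noindent\emph{Step 1: the key estimate.} We claim that for every $\eps>0$ there is $a>0$ such that, for all large $N$ and with $h=a/N$,
\begin{equation}\label{eq:key}
\sup_{s\le T}E\Big[\ind{s<\tau}\big|P^N_hf(Z(s))-\overline f(W(s))\big|\Big]\le\eps.
\end{equation}
By Assumption \ref{a:moment} and Markov's inequality, $P(\|V(s)\|>R)\to0$ as $R\to\infty$, uniformly in $N$ and $s\le T$. Only finitely many $v$ have $\|v\|\le R$, so it suffices to prove, for each fixed $v$, that
\begin{equation}\label{eq:fixedv}
\limsup_{N\to\infty}\ \max_{w\in K\cap N^{-1}\NN^c}\big|P^N_{a/N}f(v,w)-\overline f(w)\big|\xrightarrow[a\to\infty]{}0.
\end{equation}

Fix $a$, let $w_N\to w$ in $K$, and start $Z$ at $(v,w_N)$ and $U^w$ at $v$. The probability that the reactions of $Z$ during $[0,a/N]$ are exactly $r_1,\dots,r_n$, in this order, is
\[
\prod_{j=1}^n\ell^N_{r_j}(x_{j-1})\int_{0=t_0<t_1<\dots<t_{n+1}=a}\exp\Big(-\sum_{j=0}^n(t_{j+1}-t_j)\sum_r\ell_r^N(x_j)\Big)\,dt_1\cdots dt_n,
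\]
where $x_0,\dots,x_n$ are the states visited. The discrete part of $x_j$ does not depend on $N$, and its continuous part tends to $w$. By \eqref{eq:rates}, the probability tends to that of the same list of reactions for $U^w$ during $[0,a]$. These limits sum to one over all finite lists, because $U^w$ does not explode. By Scheff\'e's lemma the law of the list converges in $\ell^1$, and hence
\[
P^N_{a/N}f(v,w_N)\longrightarrow E[f(U^w(a),w)].
\]
Applying this along convergent subsequences of maximizers, we see that the upper limit in \eqref{eq:fixedv} is at most
\[
\sup_{w\in K}\gamma_a(w),\qquad\text{where}\quad\gamma_a(w)=\sum_u\big|P(U^w(a)=u)-\mu_w(u)\big|.
\]
The same argument with $U^{w_N}$ in place of $Z(\cdot/N)$ shows that the law of $U^w(a)$ is $\ell^1$-continuous in $w$, so $\gamma_a$ is continuous. Since $\mu_w$ is stationary, $\gamma_a(w)$ is non-increasing in $a$, and it tends to zero by Theorems \ref{thm:markov} and \ref{thm:cb}. By Dini's theorem it does so uniformly on $K$. This proves \eqref{eq:fixedv} and \eqref{eq:key}.

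\medskip\noindent\emph{Step 2: time averages.} We show that
\begin{equation}\label{eq:avg}
E\sup_{t\le T}|I(t)|\xrightarrow[N\to\infty]{}0,\qquad\text{where}\quad I(t)=\int_0^{t\wedge\tau}\big(f(Z(s))-\overline f(W(s))\big)ds.
\end{equation}
Take $\eps$ and $h$ as in \eqref{eq:key}, and put
\[
\Delta(s)=\ind{s<\tau}\big(f(Z(s+h))-P^N_hf(Z(s))\big).
\]
This variable is bounded by $2$, is $\F_{s+h}$-measurable, and has mean zero given $\F_s$. Thus $E[\Delta(s)\Delta(s')]=0$ for $|s-s'|\ge h$, and $E\big(\int_0^t\Delta(s)ds\big)^2\le8Th$ for $t\le T$. Replacing $f(Z(s))$ by $f(Z(s+h))$ changes $I(t)$ by at most $2h$. Therefore, for large $N$,
\[
E|I(t)|\le2h+\sqrt{8Th}+T\eps.
\]
Since $h\to0$ and $\eps$ is arbitrary, $E|I(t)|\to0$ for each $t$. The paths of $I$ are $2$-Lipschitz, so $\sup_{t\le T}|I(t)|\le2T/m+\sum_{j=1}^m|I(jT/m)|$ for every $m$, and \eqref{eq:avg} follows.

\medskip\noindent\emph{Step 3: the continuous species.} Fix $R$, and let $b_R=\ind{\|v\|\le R}\,b$ and $b_R^N=\ind{\|v\|\le R}\sum_r\zeta_r\ell_r^N$. Compensating the jumps of $W$ that are not counted in $D_R$ gives
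\[
W(t)=W(0)+D_R(t)+\int_0^tb_R^N(Z(s))\,ds+M(t),\qquad t\le\tau,
\]
where $M$ is a martingale stopped at $\tau$. Those jumps have size $O(1/N)$ and, by \eqref{eq:rates}, rate $O(N)$. Doob's inequality gives $E\|M\|_*^2=O(1/N)$.

We now replace the integrand successively by $b_R(Z)$, $\overline{b_R}(W)$ and $\overline b(W)$. The first error vanishes as $N\to\infty$ by \eqref{eq:rates}. So does the second, by \eqref{eq:avg}, since on $\NN^d\times K$ each coordinate of $b_R$ agrees with a bounded continuous function. The third is at most
\[
\frac TR\,\sup_{w\in K}E\big[\|J^w\|\,\|b(J^w,w)\|\big]=O(1/R),
\]
because $b$ is polynomial in $v$, and its coefficients and $q^w$ are bounded on $K$. Subtracting the equation for $z$, we obtain
\[
W(t)-z(t)=\int_0^t\big(\overline b(W(s))-\overline b(z(s))\big)ds+D_R(t)+\eta_R(t),\qquad t\le\tau,
\]
where $\lim_R\limsup_NP(\|\eta_R\|_*>\eps)=0$ for every $\eps>0$. Let $L$ be a Lipschitz constant for $\overline b$ on $K$. Gronwall's inequality and the triangle inequality give, respectively,
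\[
\|W-z\|_*\le e^{LT}\big(\|D_R\|_*+\|\eta_R\|_*\big),\qquad
\|D_R\|_*\le(1+LT)\|W-z\|_*+\|\eta_R\|_*.
\]
Hence Assumption \ref{a:tail} holds if and only if $\|W-z\|_*\to0$ in probability. Since $\tau<T$ forces $\|W-z\|_*>\rho$, this convergence implies $P(\tau<T)\to0$ and is equivalent to \eqref{eq:A}. We have proved \eqref{eq:A} and the converse.

\medskip\noindent\emph{Step 4: the discrete species.} Assume \eqref{eq:A}, and suppose first that $|g|\le1$. Then \eqref{eq:B} follows from \eqref{eq:avg} with $f(v,w)=g(v)$, because $P(\tau<T)\to0$ and $\overline g$ is uniformly continuous on $K$. For \eqref{eq:C}, take $N$ so large that $h<\delta$, and apply \eqref{eq:key} at $s=t-h$. Since $E[g(V(t))]=E[P_h^Nf(Z(t-h))]$, we get
\[
\big|E[g(V(t))]-\overline g(z(t))\big|\le\eps+2P(\tau<T)+E\Big[\ind{\tau=T}\big|\overline g(W(t-h))-\overline g(z(t))\big|\Big].
\]
The last two terms tend to zero uniformly in $t\in[\delta,T]$, by \eqref{eq:A} and the uniform continuity of $z$ and $\overline g$. This proves \eqref{eq:B} and \eqref{eq:C} for bounded $g$.

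Applying \eqref{eq:C} to $\psi\wedge n$ and letting $n\to\infty$ gives $\overline\psi(z(t))\le C_\psi$ for $0<t\le T$, and Fatou's lemma extends this to $t=0$. If $g/\psi\to0$, then for every $\eps>0$ there is a finitely supported $g_0$ with $|g-g_0|\le\eps\psi$. Replacing $g$ by $g_0$ changes the supremum in \eqref{eq:C} by at most $2\eps C_\psi$, and the supremum in \eqref{eq:B} by at most $2\eps TC_\psi$ in $L^1$. The general case follows.
\end{proof}

We now show that the assumptions of \cite{ACK} alone imply none of the three conclusions.

\begin{example}\label{ex:trap2}
Consider the network \eqref{eq:trap}, with $A$ discrete and initial counts $(x_A,x_B,x_C)=(1,N,N)$. Let $p=\Pois(1)$. For $k\ge2$, put $\theta_k(k)=kp(k)<1$ and $\theta_k(v)=1$ for $v\ne k$. Give the three reactions the rates
\[
\theta_k(x_A)\,x_B,\qquad\theta_k(x_A)\,x_Ax_B,\qquad x_Ax_B.
\]
For any choice $k=k_N\to\infty$, the limiting rates are $w_B$, $vw_B$ and $vw_B$. Assumptions \ref{a:fast} to \ref{a:ode} then hold, with $q^w=1$ and $z(t)=(1,1+t)$.

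The count of $B$ is constant, so $V^N(t)=H_k(Nt)$, where $H_k$ is a birth and death chain started at $1$ with rates $\theta_k(v)$ and $\theta_k(v)v$. Its stationary law $\nu_k$ is proportional to $p/\theta_k$ and has mean
\[
m_k=\frac{2-kp(k)}{1-p(k)+1/k}\xrightarrow[k\to\infty]{}2.
\]
By stationarity, $E[H_k(t)]\le m_k/\nu_k(1)\le2/p(1)$ for all $t$ and $k$. Thus Assumption \ref{a:moment} holds with $\psi(v)=1+v$. The limiting rates are $O(\psi)$, as required in \cite{ACK}, and so are the rates $\ell_r^N$, uniformly in $N$.

On the other hand, $W_C^N(t)=1+N^{-1}Y\big(\int_0^{Nt}H_k(s)ds\big)$ for a unit Poisson process $Y$. For fixed $k$, the ergodic theorem gives $N_k$ such that
\[
P\Big(\sup_{t\le T}|W_C^N(t)-1-m_kt|>1/k\Big)<1/k\qquad\text{for }N\ge N_k.
\]
Let $k_N\to\infty$ so slowly that $N\ge N_{k_N}$ for large $N$. Then $W_C^N(t)\to1+2t$ in probability, uniformly on $[0,T]$, and \eqref{eq:A} fails.

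To see that the other conclusions can fail too, add a discrete species $A'$ with one initial molecule, and the mass action reactions $C\to A'+C$ and $A'+B\to B$ with unit constants. Given $W_C^N$, the count of $A'$ at time $t$, apart from the initial molecule, is Poisson with mean $\int_0^tNe^{-N(t-s)}W^N_C(s)\,ds$. Its expectation is bounded, so the assumptions of \cite{ACK} still hold, with $\psi(v)=1+v_1+v_2$. For $t>0$ its law tends to $\Pois(1+2t)$, whereas the corresponding entry of $q^{z(t)}$ is $1+t$. Hence \eqref{eq:C} fails for $g=\ind{v_2=0}$, and taking expectations shows that \eqref{eq:B} fails as well.

The step of the proof in \cite{ACK} that breaks down is the passage to the limit in the integral of the drift against the occupation measures. The drift is unbounded in $v$, so weak convergence of these measures is not enough. \hfill$\square$
\end{example}

\section{ACR systems}

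The missing hypothesis does not affect the use made of the theorem for ACR systems in \cite{ACK}. Corollaries 4.1 and 4.2 of that paper, and its analysis of the EnvZ/OmpR system, rest on its Corollary 3.2. There the theorem is applied to rates with $\ell_r^N(v,w)\le C(1+\|v\|)$, and with $\psi(v)=1+\sum_iv_i^n$ for some $n\ge2$. Condition \eqref{eq:growth} then holds.

For completeness we recall, following \cite[Section 4]{ACK}, how the Poisson parameter becomes the ACR value. Consider the deterministic system of the fast reactions,
\begin{equation}\label{eq:det}
(v,w)'=\sum_{r\text{ fast}}(y_r'-y_r,\zeta_r)\,\kappa_r(w)\,v^{y_r}.
\end{equation}
The $i$th discrete species has \emph{ACR with value} $q_i^*$ if $v_i=q_i^*$ at every positive equilibrium $(v,w)$ of \eqref{eq:det}.

\begin{corollary}\label{cor:acr}
Let Assumptions \ref{a:fast} to \ref{a:tail} hold, and suppose that $\overline b(w_0)=0$. Let $S$ be a set of discrete ACR species, with values $q^*=(q_i^*)_{i\in S}$. If the function $g$ in Theorem \ref{thm:main} depends only on $(v_i)_{i\in S}$, then \eqref{eq:B} and \eqref{eq:C} hold with $J^{z(\cdot)}$ replaced by a random vector of law $\Pois(q^*)$.
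\end{corollary}

\begin{proof}
Since $\overline b$ is locally Lipschitz, $z$ is constantly $w_0$. At $(q^{w_0},w_0)$ the discrete part of the vector field \eqref{eq:det} vanishes by \eqref{eq:cb}, and the continuous part equals $\overline b(w_0)=0$. Thus $q_i^{w_0}=q_i^*$ for $i\in S$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:simple2}
Start the system of Example \ref{ex:simple} with $v_0$ molecules of $A$ and $N-v_0$ molecules of $B$. Assumptions \ref{a:fast} to \ref{a:ode} hold with $z\equiv1$. The chain $V^N$ has birth rate $\kappa_2(N-v)$ and death rate $\kappa_1v(N-v)$, and is absorbed at $N$. Let $p=\Pois(\kappa_2/\kappa_1)$. On $\{0,\dots,N-1\}$ the chain is reversible with respect to $m(v)=p(v)/(N-v)$, so
\[
P(V^N(t)=v)\le\frac{m(v)}{m(v_0)}\le(1+v)\frac{p(v)}{p(v_0)}\qquad\text{for }v<N.
\]
The state $N$ is entered from $N-1$ at rate $\kappa_2$, so $P(V^N(t)=N)\le\kappa_2TNp(N-1)/p(v_0)$ for $t\le T$. Assumption \ref{a:moment} and \eqref{eq:growth} therefore hold with $\psi(v)=1+v^n$ for every $n\ge2$. By Corollary \ref{cor:acr}, the count of $A$ converges to a Poisson law with mean $\kappa_2/\kappa_1$, both on average and at fixed positive times, for all test functions of polynomial growth. \hfill$\square$
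\end{example}

\end{document}
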